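\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[On the typical number of equilibria]{On the typical number of equilibria with a given number of unstable directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia found the exponential rate of the average number of equilibria with a fixed number of unstable directions for random Gaussian ODEs on a sphere. We prove that, whenever this rate is positive, it is the almost sure rate if and only if there is no external field. This holds for every isotropic model and every fixed index. We also treat diverging indices and the value of the Lagrange multiplier.
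\end{abstract}

\maketitle

\section{Introduction and main results}

Random Gaussian ODEs on a high dimensional sphere were proposed by Cugliandolo et al.~\cite{CKLP} as a model of glassy dynamics that does not derive from an energy. Fyodorov~\cite{Fy} computed the mean of the total number $\cN_{tot}$ of equilibria. Garcia~\cite{G} computed the exponential rate of the mean of the number $\cN_m$ of equilibria with exactly $m$ unstable directions, or of \emph{index} $m$. The mean of an exponentially large quantity can be carried by rare samples, and Ben Arous, Fyodorov and Khoruzhenko~\cite{BFK} asked for which fields such averages describe a typical sample. In this paper we answer that question for $\cN_m$.

The equation is $\frac{dx}{dt}=-\lambda(x)x+f(x)+h$ on $S^{N-1}(\sqrt N)$, where the Lagrange multiplier $\lambda(x)$ makes the right side tangent to the sphere. The vector $h$ and the field $f$ are independent centered Gaussians with
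$$\E[h_ih_j]=\sigma^2\delta_{ij},\qquad \E[f_i(x)f_j(y)]=\delta_{ij}\Phi_1\Big(\frac{x\cdot y}{N}\Big)+\frac{x_jy_i}{N}\Phi_2\Big(\frac{x\cdot y}{N}\Big).$$
Here $\sigma\ge0$, and $\Phi_1,\Phi_2$ are any smooth functions on $[-1,1]$ for which this is a covariance in every dimension. We set
$$\tau=\frac{\Phi_2(1)}{\Phi_1'(1)},\qquad b^2=\frac{\sigma^2+\Phi_1(1)}{\Phi_1'(1)},\qquad a_0=\frac{\sigma^2+\Phi_1(0)}{\sigma^2+\Phi_1(1)},\qquad \kappa=\frac{b(1+\tau)}{b^2+\tau}.$$
The number $a_0$ is the share of the variance of $f+h$ carried by its constant part, which we call the external field. As in \cite{G}, we assume $b<1$ and $b^2+\tau>0$. We always have $\tau\le1$, and we allow the gradient case $\tau=1$. The main theorem of \cite{G} states that for $\tau<1$ and fixed $m$,
\begin{equation}\label{eq:garcia}
\lim_{N\to\infty}\frac1N\log\E\cN_m=\Sigma:=\log\frac1b-\frac{(1-b^2)(1+\tau)}{2(b^2+\tau)}.
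\end{equation}
Our first result decides when the expectation can be removed. We say that an event holds \emph{with overwhelming probability} if its probability is at least $1-e^{-cN}$ for some $c>0$ and all large $N$.

\begin{theorem}\label{mainthm}
Suppose that $\Sigma>0$. Fix $m\ge0$ and $\eps>0$.
\begin{enumerate}[(i)]
\item If $a_0=0$, then with overwhelming probability
$$e^{N(\Sigma-\eps)}\le \cN_m\le e^{N(\Sigma+\eps)}.$$
\item If $a_0>0$, then $\kappa<1$, and with overwhelming probability
$$\cN_m\le\exp\Big[N\Big(\Sigma-\tfrac18a_0^2(1-\kappa^2)^2+\eps\Big)\Big].$$
\end{enumerate}
In particular, $\frac1N\log\cN_m\to\Sigma$ almost surely if and only if $a_0=0$.
\end{theorem}

When $\Sigma\le 0$, Markov's inequality applies. So every model without a field satisfies
$$\frac1N\log(1+\cN_m)\to\max(\Sigma,0)\quad\text{almost surely},$$
and the curve $\Sigma=0$ is the true threshold for the appearance of equilibria of each fixed index. With a field it is not. For instance, take $\Phi_1(r)=r^2$, $\Phi_2=\tau\Phi_1'$, $0<\sigma<1$, and $\tau$ slightly above the zero of $\Sigma$. Then $\E\cN_m$ grows exponentially, yet $\cN_m=0$ with overwhelming probability by (ii). We do not determine the almost sure rate when $a_0>0$.

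The closest earlier result is due to Kivimae~\cite{K}. He proved convergence in probability of $\frac1N\log\cN_0$ (when $\Sigma>0$) and of $\frac1N\log\cN_{tot}$ for the pure models $\Phi_1(r)=pr^{p-1}$, $\Phi_2=\tau\Phi_1'$, $\sigma=0$, with $p>9$ and $0<\tau<1$. In that range he also obtained moment asymptotics finer than the exponential scale. {\sc Theorem} \ref{mainthm} covers all $p\ge3$, all mixtures and all $m$.

In the gradient case, concentration was known for the minima of pure models by Subag~\cite{S}, and for all critical points when $p\ge32$ by Subag and Zeitouni~\cite{SZ}. Second moments were matched on the exponential scale for saddles of pure models by Auffinger and Gold~\cite{AG}, and for deep minima of nearly pure models by Ben Arous, Subag and Zeitouni~\cite{BSZ}. That (i) needs no condition on the mixture may be surprising, since the first moment can be wrong once the energy is also prescribed \cite[Corollary 4.1]{AB}. Replica predictions for related non-gradient models are given in \cite{FPRU,LLR}.

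We next let the index diverge. Let $U_\tau$ be the uniform distribution on the ellipse $E_\tau$ with semi-axes $1+\tau$ and $1-\tau$, or the semicircle law on $E_1=[-2,2]$ if $\tau=1$. For real $s$, put
$$\phi_\tau(s)=\int\log|s-z|\,U_\tau(dz),\qquad \Theta(s)=\frac12+\log\frac1b+\phi_\tau(s)-\frac{s^2}{2(b^2+\tau)}.$$
Then $\Theta(0)=\log\frac1b$ and $\Theta(1+\tau)=\Sigma$. Define $s_\gamma$ by $U_\tau(\operatorname{Re}z\ge s_\gamma)=\gamma$. By \cite[Theorem 1.2]{G}, $\Theta(s_\gamma)$ is the rate of $\E\cN_m$ when $m/N\to\gamma$. We prove the matching lower bound for windows of indices.

\begin{theorem}\label{divind}
Let $a_0=0$ and $\gamma\in(0,1)$. Suppose that $\Sigma>0$ or that $\gamma=1/2$. For every $\eps>0$,
$$\Pa\Big(\sum_{|m-\gamma N|\le\eps N}\cN_m\ge e^{N(\Theta(s_\gamma)-\eps)}\Big)\to1.$$
In particular, $\frac1N\log\cN_{tot}\to\log\frac1b$ in probability for every model without a field.
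\end{theorem}

Our last result concerns the Lagrange multiplier. Let $\cN_m(s)$ be the number of equilibria of index $m$ with $\lambda(x)>s\sqrt{\Phi_1'(1)}$.

\begin{theorem}\label{lagmult}
Let $a_0=0$, $s\ge1+\tau$ and $\Theta(s)>0$. For every $\eps>0$, with overwhelming probability,
$$e^{N(\Theta(s)-\eps)}\le\cN_0(s)\le e^{N(\Theta(s)+\eps)}.$$
\end{theorem}

We apply the second moment method to a weighted volume of approximate equilibria, so that no pair of correlated determinants has to be estimated. A convexity inequality shows that the method succeeds for every mixture. We count only points whose Jacobian is uniformly hyperbolic. These survive small perturbations of the field, so Gaussian concentration turns a positive probability into an overwhelming one. Combining a second moment with concentration goes back to Frieze~\cite{Fr}. The passage between approximate and well conditioned exact critical points is in the spirit of Huang and Sellke~\cite{HS}.

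The paper is arranged as follows. {\sc Section} 2 describes the covariance structure, and {\sc Section} 3 contains the random matrix input. In {\sc Section} 4 we prove the two-point estimate. {\sc Section} 5 constructs equilibria of index $m$, using a second moment bound whose proof is deferred to {\sc Section} 6. The main results are proved in {\sc Section} 7.

\section{The covariance structure}

We pass to the unit sphere, with uniform probability measure $dx$. From now on $f$ denotes the field $x\mapsto(f(\sqrt Nx)+h)/\sqrt{N(\sigma^2+\Phi_1(1))}$. Then
\begin{equation}\label{eq:cov}
N\,\E[(u\cdot f(x))(u'\cdot f(y))]=(u\cdot u')\,\xi(x\cdot y)+(u\cdot y)(u'\cdot x)\,\eta(x\cdot y),
\end{equation}
where
$$\xi(0)=a_0,\qquad \xi(1)=1,\qquad \mu:=\xi'(1)=b^{-2},\qquad \alpha:=1+\eta(1)=1+\tau\mu>0.$$
Let $P_x$ be the projection onto $x^\perp$, and write
$$\lambda(x)=x\cdot f(x),\quad F(x)=P_xf(x),\quad X_x=\mu^{-1/2}P_xDf(x)|_{x^\perp},\quad J(x)=\sqrt\mu\,X_x-\lambda(x).$$
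Equilibria are the zeros of $F$, and $J$ is the Jacobian. The condition defining $\cN_m(s)$ becomes $\lambda(x)>s\sqrt\mu$.

Suppose that $u,w,u',w'$ are orthogonal to $x$ and $y$. Differentiating \eqref{eq:cov} shows that $u\cdot Df(x)w$ is uncorrelated with $f(z)$ for every unit vector $z\in\operatorname{span}(x,y)$, and that
\begin{equation}\label{eq:covD}
N\,\E[(u\cdot Df(x)w)(u'\cdot Df(y)w')]=(u\cdot u')(w\cdot w')\,\xi'(x\cdot y)+(u\cdot w')(w\cdot u')\,\eta(x\cdot y).
\end{equation}
In particular $X_x$ is independent of $f(x)$. We call a Gaussian vector \emph{standard} if it is centered with covariance $I/N$. By \eqref{eq:cov}, the following vector is standard:
$$v_x:=F(x)+\alpha^{-1/2}\lambda(x)x.$$

\begin{lemma}\label{lem:series}
We have $\xi(r)=\sum_{k\ge0}a_kr^k$ and $\eta(r)=\sum_{k\ge1}\eta_kr^{k-1}$, with $a_k\ge0$ and $-a_k\le\eta_k\le ka_k$. The field can be realized as a sum $\sum_kf_k$ of independent homogeneous polynomial fields of degree $k$, depending linearly on a sequence $G$ of independent $N(0,1/N)$ variables. The norm
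$$\|f\|:=\max_{j\le2}\sup_{|x|\le1}\|D^jf(x)\|$$
satisfies $\E\|f\|\le C$, and moving $G$ by $\eps$ in $\ell^2$ moves $f$ by at most $C\eps$. Here $C$ does not depend on $N$.
\end{lemma}

\begin{proof}
Fix orthonormal vectors $u,w$. On the sphere orthogonal to them, the scalar fields $u\cdot f$, $\lambda$ and $u\cdot Df\,w-w\cdot Df\,u$ have covariances proportional to $\xi$, $r\xi+r^2\eta$ and $\xi'-\eta$. This holds in every dimension, so by Schoenberg's theorem~\cite{Sch} all three are power series with nonnegative coefficients. This gives the first claim. Smoothness at $r=1$ forces $a_k$ to decay faster than any power of $k$.

Let $G_k$ be a tensor of order $k+1$ with independent $N(0,1/N)$ entries, and let $\Pi$ denote symmetrization. Put $f_0=\sqrt{a_0}\,G_0$ and
$$u\cdot f_k(x)=\Big\langle\sqrt{a_k+\eta_k}\;\Pi G_k+\sqrt{a_k-\eta_k/k}\;(I-\Pi)G_k,\ u\otimes x^{\otimes k}\Big\rangle.$$
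This has the required covariance. Moreover $\|f_k\|\le C(k+1)^3\sqrt{a_k}\,\|G_k\|_{\rm inj}$. The injective norm is at most the Euclidean norm, and its mean is at most $k+1$ by the Sudakov--Fernique inequality. Summing over $k$ finishes the proof.
\end{proof}

Note that $a_1<1$, because $\mu>1$. The lemma also shows that $\|f\|\le K$ with probability tending to one, for a constant $K$. This remains true, with a larger $K$, if a standard vector of dimension $O(N)$ that is linear in $G$ is replaced by an independent vector of norm $O(1)$, since that moves $G$ by $O(1)$.

We call a matrix $J$ \emph{$L$-hyperbolic} if $\|(J-i\omega)^{-1}\|\le L$ for all real $\omega$. A perturbation of norm $\eps\le1/(2L)$ leaves such a matrix $2L$-hyperbolic and preserves its index. It multiplies $|\det J|$ by at least $(1-L\eps)^N$.

\begin{lemma}\label{lem:ift}
Given $K$ and $L$, there is a constant $C$, independent of $N$, with the following property. Suppose that $\|f\|\le K$, that $J(x)$ is $L$-hyperbolic, and that $|F(x)|\le\varrho\le C^{-3}$.
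\begin{enumerate}[(a)]
\item There is exactly one equilibrium $\bar x$ within distance $1/C$ of $x$. It satisfies $|\bar x-x|\le C\varrho$, and $J(\bar x)$ is $2L$-hyperbolic with the same index as $J(x)$.
\item The set $\{y:|y-x|\le2C\varrho,\ |F(y)|\le\varrho\}$ has measure at most $2\varrho^{N-1}e^{C^3\varrho N}/|\det J(x)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in x^\perp$ with $|z|\le1/2$, let $\hat F(z)=P_xF(z+\sqrt{1-|z|^2}\,x)$. In this chart $\hat F$ has the same zeros as $F$, and $|\hat F|\le|F|$. Also $D\hat F(0)=J(x)$ and $\|D^2\hat F\|\le C(K)$. Hence $z\mapsto z-J(x)^{-1}\hat F(z)$ is a $\frac12$-contraction on a ball whose radius depends only on $K$ and $L$. So $\hat F$ is injective there and has a zero with $|z|\le2L\varrho$. After conjugation by a rotation taking $\bar x$ to $x$, the matrix $J(\bar x)$ is within $C(K)|\bar x-x|$ of $J(x)$. This proves (a).

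For (b), $\hat F$ maps the set injectively into a ball of radius $\varrho$, with Jacobian determinant at least $e^{-C^3\varrho N}|\det J(x)|$ in absolute value. The bound follows by changing variables.
\end{proof}

\section{The edge of the Gaussian Elliptic Ensemble}

A matrix $X$ of size $n=N-O(1)$ belongs to the Gaussian Elliptic Ensemble (GEE) if it is centered Gaussian with $N\,\E[X_{ij}X_{kl}]=\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk}$. By \eqref{eq:covD}, $X_x$ is such a matrix. The potential $\phi_\tau$ is even, and it is given by (see \cite{G,K})
\begin{equation}\label{eq:phi}
\phi_\tau(s)=\frac{s^2}{2(1+\tau)}-\frac12\quad(|s|\le1+\tau),\qquad \phi_\tau\Big(u+\frac\tau u\Big)=\log u+\frac{\tau}{2u^2}\quad(u\ge1).
\end{equation}
The first expression is an upper bound for all $s$, and $\Theta$ decreases on $[0,\infty)$. We use the following known facts.

\begin{enumerate}[(E1)]
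\item The empirical spectral measure converges to $U_\tau$ in probability (\cite{NO}, or Wigner's theorem if $\tau=1$). For $\delta>0$ there is $L_\delta$ such that, with probability tending to one, $\|(X-z)^{-1}\|\le L_\delta$ whenever $\operatorname{dist}(z,E_\tau)\ge\delta$ (O'Rourke and Renfrew~\cite{OR}). Consequently $\frac1N\log|\det(X-s)|\to\phi_\tau(s)$ in probability, both for each $s>1+\tau$ and in $L^1_{loc}(\R,ds)$.
\item For fixed $m$ and $s<1+\tau$, the probability that at most $m$ eigenvalues have real part at least $s$ is at most $e^{-cN^2}$ for large $N$ (\cite[Section 4]{G}, and \cite{BG} if $\tau=1$). This is used only for upper bounds.
\item For $0<\tau\le1$ and all real $s$, we have $\E\det(X-s)^2\le N^Ce^{2N\phi_\tau(s)}$.
\end{enumerate}

To see (E3), combine the exact formula of Akemann, Phillips and Sommers~\cite{APS} with Mehler's formula. For $0<z<1$ they give
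$$\E\det(X-s)^2=\frac{n!}{N^n}\sum_{0\le k\le l\le n}\frac{\tau^l}{k!}He_k\big(s\sqrt{N/\tau}\big)^2\le\frac{(n+1)!}{(Nz)^n}\,\frac{e^{Ns^2z/(1+\tau z)}}{\sqrt{1-\tau^2z^2}},$$
where $He_k$ are the monic Hermite polynomials for the weight $e^{-x^2/2}$. Now take $z=(1-1/N)u^{-2}$, where $|s|=u+\tau/u$ outside the ellipse and $u=1$ inside.

The next lemma says that approximate eigenvectors at the edge avoid prescribed directions. It is needed only when $m\ge1$.

\begin{lemma}\label{lem:deloc}
Let $0\le\tau\le1$. Let $X,X'$ be jointly Gaussian GEE matrices with
$$N\,\E[X_{ij}X'_{kl}]=p\,\delta_{ik}\delta_{jl}+q\,\delta_{il}\delta_{jk},\qquad p<1.$$
Let $g,g'$ be standard vectors, each independent of $(X,X')$. Put $A=X-1-\tau$ and $A'=X'-1-\tau$. For every $\eps>0$ there is $\delta>0$ such that, with overwhelming probability, for all $v,v'$ in the unit ball and all $\beta,\beta'\in[-1,1]$,
$$|Av+\beta g|\le\delta\ \text{ and }\ |A'v'+\beta'g'|\le\delta\quad\Longrightarrow\quad|\beta|,\,|\beta'|,\,|v\cdot v'|\le\eps.$$
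The statement is uniform for $(p,q)$ in a neighborhood of a given pair.
\end{lemma}

\begin{proof}
It is enough to prove that for each $\eps$ there is $\delta$ such that, with probability tending to one,
\begin{enumerate}[(i)]
\item $|Av+\beta g|\le\delta$ implies $|\beta|\le\eps$;
\item $|Av|,|A'v'|\le\delta$ implies $|v\cdot v'|\le\eps$.
\end{enumerate}
Indeed, both properties survive perturbations of $A,A',g$ of norm $\delta/4$, with $\delta/2$ in place of $\delta$. Gaussian concentration therefore makes their probability overwhelming. The lemma follows by using (i), with a much smaller $\eps$, before (ii).

We can write $X$ and $X'$ as real linear combinations of four independent matrices, two from the GOE and two Gaussian antisymmetric. The coefficients can be taken continuous in $(p,q)$, so the same stability gives the uniformity. By Schultz's theorem~\cite{Sz}, the GOE matrices together with $-i$ times the antisymmetric ones converge strongly to a free semicircular family. That is, traces and operator norms of all polynomials in them converge.

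We realize the limit on the full Fock space, with vacuum $\Omega$ and creation operators $\ell(\cdot)$. Then $X$ converges to $\ell+\bar\ell^*$, where
$$\ell=\ell(\zeta),\qquad \bar\ell=\ell(\bar\zeta),\qquad \zeta=\Big(\sqrt{\tfrac{1+\tau}2},\ i\sqrt{\tfrac{1-\tau}2},\ 0,\ 0\Big).$$
The limit of $X'$ has the same form with an operator $\ell'$. All these creation operators are isometries, and $\bar\ell^*\ell=\tau$ and $\ell^*\ell'=p$. The limit of $A$ therefore factors as
$$\mathsf A=-(1-\bar\ell^*)(1-\ell).$$

We prove (ii) first. Let $v_j$ be a bounded sequence with $\mathsf Av_j\to0$, and put $z_j=(1-\ell)v_j$. Then
$$|(1-\bar\ell)z_j|^2=2\operatorname{Re}\langle z_j,(1-\bar\ell^*)z_j\rangle\to0.$$
Hence $\langle z_j,\ell^kz_j\rangle=\langle\bar\ell^kz_j,\ell^kz_j\rangle+o(1)=\tau^k|z_j|^2+o(1)$. Since $\tau\ge0$, for each $M$ we get
$$4|v_j|^2\ge|(1-\ell^M)v_j|^2=\Big|\sum_{k<M}\ell^kz_j\Big|^2\ge M|z_j|^2-o(1).$$
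Thus $v_j-\ell v_j\to0$. If $v'_j$ is a similar sequence for the limit $\mathsf A'$ of $A'$, then $\langle v_j,v_j'\rangle=p\langle v_j,v_j'\rangle+o(1)$, and so $\langle v_j,v_j'\rangle\to0$.

Let $\chi_\vartheta$ be a continuous cutoff equal to $1$ on $[0,\vartheta]$ and to $0$ beyond $2\vartheta$. We have shown that $\|\chi_\vartheta(|\mathsf A|)\chi_\vartheta(|\mathsf A'|)\|<\eps/2$ for small $\vartheta$. By strong convergence the same holds for $A,A'$ with probability tending to one. Since $|v-\chi_\vartheta(|A|)v|\le|Av|/\vartheta$, (ii) follows with $\delta=\eps\vartheta/4$.

For (i), note that $\Omega$ is not in the range of $\mathsf A$. Indeed, $1-\bar\ell^*$ is injective and fixes $\Omega$, so $\mathsf Av=-\Omega$ would give $(1-\ell)v=\Omega$. Then $|(1-\ell^M)v|^2=M$ for all $M$, which is impossible. By the spectral theorem,
$$H_\vartheta:=\langle\Omega,(\mathsf A\mathsf A^*+\vartheta^2)^{-1}\Omega\rangle\to\infty\quad\text{as }\vartheta\to0.$$
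Let $Q=(AA^T+\vartheta^2)^{-1/2}$. Then $|Qg|^2\to H_\vartheta$ in probability, while $|Av+\beta g|\le\vartheta$ implies $|\beta|\,|Qg|\le2$. Taking $\delta=\vartheta$ small proves (i).
\end{proof}

\section{The two-point estimate}

Let $v,v'$ be jointly Gaussian standard vectors with $\cE=N\,\E[vv'^T]$ and $\|\cE\|<1$. At a pair of \emph{targets} $(\sa,\sa')$, the ratio of their joint density to the product of their densities is
\begin{equation}\label{eq:ratio}
\cK(\cE)=\frac{e^{N\cM(\cE)}}{\det(I-\cE\cE^T)^{1/2}},\qquad \cM(\cE)=\min_{u,u'}\Big\{u\cdot\cE u'+\tfrac12|u-\sa|^2+\tfrac12|u'-\sa'|^2\Big\}.
\end{equation}
This follows from the identity $-\frac12\sa\cdot\Gamma^{-1}\sa=\min_u(\frac12u\cdot\Gamma u-u\cdot\sa)$ for positive definite $\Gamma$.

For $0<t<1$ and a standard vector $v$ of dimension $D$, define
$$M_t(v;\sa)=(1-t)^{-D/2}\exp\Big(\frac N2|\sa|^2-\frac{N|\sqrt t\,v-\sa|^2}{2(1-t)}\Big).$$
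If $\tilde v$ is an independent copy of $v$, this is the density of $\sqrt t\,v+\sqrt{1-t}\,\tilde v$ at $\sa$ given $v$, divided by the unconditional density. It has mean one, and weighting by it gives $v$ the law $N(\sqrt t\,\sa,(1-t)I/N)$. Moreover, for any $\|\cE\|\le1$,
\begin{equation}\label{eq:mehler}
\E[M_t(v;\sa)M_t(v';\sa')]=\cK(t\cE).
\end{equation}

Our estimates will be expressed through the function
$$\psi_s(T)=-\log T+\mu s^2\Big(\frac1\alpha-\frac1{\alpha+T-1}\Big),\qquad T\ge1.$$
We call $s$ \emph{admissible} if $\psi_s(T)\le-c\min(T-1,1)$ for some $c>0$ and all $T\ge1$. The admissible values form a symmetric open interval containing $0$, and $c$ can be chosen locally uniformly.

\begin{lemma}\label{lem:psi}
If $s\ge1+\tau$ and $\Theta(s)>0$, then $s$ is admissible. If $\Sigma>0$, then $\tau>b$ and $\kappa<1$.
\end{lemma}

\begin{proof}
Write $s=u+\tau/u$ with $u\ge1$. Put $T_-=\mu\tau^2/u^2$ and $T_+=\mu u^2$, so that $T_-\le T_+$ and $T_+>1$. Direct computation and \eqref{eq:phi} give
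$$\psi_s'(T)=-\frac{(T-T_-)(T-T_+)}{T(T+\tau\mu)^2},\qquad\psi_s(1)=0,\qquad\psi_s(T_+)=-2\Theta(s)<0.$$
So $\psi_s$ increases on $[T_-,T_+]$ and decreases elsewhere. This forces $T_->1$. Hence $\psi_s'(1)<0$, $\psi_s<0$ on $(1,\infty)$, and $\psi_s(T)\to-\infty$ as $T\to\infty$. This proves admissibility.

For $s=1+\tau$, the inequality $T_->1$ reads $|\tau|>b$, and $\tau>-b^2$ gives $\tau>b$. Finally, $\psi_{1+\tau}'(1)=\kappa^2-1$.
\end{proof}

For the rest of this section $a_0=0$. Fix unit vectors $x,y$ with $r=x\cdot y\in(-1,1)$. Let $\cE_k$ be the contribution of $f_k$ to $N\,\E[v_xv_y^T]$. For weights $t_0,t_1,\ldots\in[0,1]$, set
$$B_x=P_x+\sqrt{t_0}\,xx^T,\qquad\cE=B_x\Big(\sum_{k\ge1}t_k\cE_k\Big)B_y,\qquad\hat\xi=\sum_{k\ge1}t_ka_kr^k,\qquad T=\frac{1-\hat\xi^2}{1-r^2}.$$
The next lemma is the reason why no condition on the mixture is needed.

\begin{lemma}\label{lem:key}
With targets $s\sqrt{\mu/\alpha}\,x$ and $s\sqrt{\mu/\alpha}\,y$, we have
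$$2\cM(\cE)-\log T\le\psi_s(T)\qquad\text{and}\qquad T-1\ge\tfrac12(1-a_1)r^2.$$
\end{lemma}

\begin{proof}
The second bound follows from $|\hat\xi|\le|r|(a_1+(1-a_1)|r|)$. If $r=0$, the first follows by taking $u,u'$ equal to the targets. So let $r\ne0$, and put
$$\nu_k=a_k+\eta_k,\qquad y_k=t_kr^{k+1},\qquad\hat\nu=\sum_k\nu_ky_k,\qquad D_\pm=\frac{r^2\pm r\hat\xi}{1-r^2}>0.$$
Then $0\le\nu_k\le(k+1)a_k$, $\sum_k\nu_k=\alpha$, and $\frac1{D_+}+\frac1{D_-}=\frac2{T-1}$. We claim that
\begin{equation}\label{eq:key}
\hat\nu\le\Big(\frac1\alpha+\frac1{D_+}\Big)^{-1}.
\end{equation}

Let $p=k+1\ge2$ and $\rho=|r|$. Convexity of $\sinh$ on $[0,\infty)$ gives $\frac{1-\rho^p}{1-\rho^2}\ge\frac p2\rho^{p/2-1}$. Also $\rho^2+\rho^p\ge2\rho^{1+p/2}$. Multiplying these shows that
$$\frac{pz}{1-z}\le\frac{r^2+z}{1-r^2}$$
holds at $z=\rho^p$. It holds at $z=0$ too, and hence on $[0,\rho^p]$ by convexity of the left side. Therefore
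$$\nu_k\frac{y_k}{1-y_k}\le a_k\frac{r^2+y_k}{1-r^2}.$$
If $y_k<0$ this is trivial, since $|y_k|\le r^2$. Jensen's inequality for $z\mapsto z/(1-z)$, with weights $\nu_k/\alpha$, now gives
$$\frac{\alpha\hat\nu}{\alpha-\hat\nu}\le\sum_k\nu_k\frac{y_k}{1-y_k}\le D_+,$$
which is \eqref{eq:key}.

In \eqref{eq:ratio}, take $u=\theta(\sqrt\alpha\,x+\sqrt{t_0}\,w)$ with $w=\beta rP_xy/(1-r^2)$, and define $u',w'$ symmetrically. Then $u\cdot B_xv_x=\theta\sqrt{t_0}\,(x+w)\cdot f(x)$. We have
$$w\cdot y=\beta r,\qquad |w|^2=\frac{\beta^2r^2}{1-r^2},\qquad w\cdot w'=-r|w|^2.$$
Substituting these into \eqref{eq:cov} yields
$$\cM(\cE)\le t_0\theta^2\big[\hat\nu(1+\beta)^2+D_-\beta^2\big]+\alpha\Big(\theta-\frac{s\sqrt\mu}\alpha\Big)^2.$$
By \eqref{eq:key}, a suitable $\beta$ makes the square bracket at most $(\frac1\alpha+\frac2{T-1})^{-1}$. We then bound $t_0$ by $1$ and minimize over $\theta$:
\[\cM(\cE)\le\frac{\mu s^2}{\alpha^2}\Big(\frac2\alpha+\frac2{T-1}\Big)^{-1}=\frac{\mu s^2}2\Big(\frac1\alpha-\frac1{\alpha+T-1}\Big).\qedhere\]
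\end{proof}

The matrix $\cE$ acts as the scalar $\hat\xi$ on $\{x,y\}^\perp$. Hence $\det(I-\cE\cE^T)=(1-\hat\xi^2)^{N-2}\Delta$, where $\Delta$ comes from the plane of $x$ and $y$. The law $\pi_N$ of $x\cdot y$ under $dx\,dy$ has density at most $C\sqrt N(1-r^2)^{(N-3)/2}$. For admissible $s$, {\sc Lemma} \ref{lem:key} therefore gives
\begin{equation}\label{eq:twopoint}
\cK(\cE)\,\pi_N(dr)\le\frac{C\sqrt N\,e^{-cNr^2}}{\sqrt{(1-\hat\xi^2)\Delta}}\,dr.
\end{equation}
The constants are independent of the weights $t_k$ and locally uniform in $s$.

\section{Constructing equilibria of a given index}

The lower bounds in {\sc Theorems} \ref{mainthm} and \ref{lagmult} are both contained in the following statement.

\begin{theorem}\label{lower}
Let $a_0=0$, $s_0\ge1+\tau$ and $\Theta(s_0)>0$. Suppose that $m=0$ or that $s_0=1+\tau$. For every $\eps>0$, we have $\cN_m(s_0)\ge e^{N(\Theta(s_0)-\eps)}$ with overwhelming probability.
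\end{theorem}

We choose a small $\delta>0$, then $t\in(1-\delta^2,1)$ close to $1$, and then let $N\to\infty$. In this section and the next, constants without subscripts do not depend on $\delta$, $t$ or $N$. Put $s=s_0+\delta$ and $s'=s_0+2\delta$. We look for points where $\lambda\approx s\sqrt\mu$ and where $X_x$ has $m$ eigenvalues near $s'$.

Let $\be=(e_0,\ldots,e_m)$ be an orthonormal frame. Write $x=e_0$ and $V=(e_1,\ldots,e_m)$, and let $P_\be$ be the projection onto $\be^\perp$. The uniform probability measure on frames is $d\be=dx\,dV$. The vectors
$$v_{\be,0}=v_x,\qquad v_{\be,i}=P_\be X_xe_i+(1+\tau)^{-1/2}(e_i\cdot X_xe_i)e_i\quad(1\le i\le m)$$
are standard and independent, where $v_{\be,i}$ takes values in $\be^\perp\oplus\R e_i$ for $i\geq 1$. They are also independent of the GEE matrix $X_\be=P_\be X_x|_{\be^\perp}$. Define
$$Z_x=M_t\Big(v_x;\ s\sqrt{\tfrac{\mu}{t\alpha}}\,x\Big),\qquad Y_\be=\prod_{i=1}^mM_t\Big(v_{\be,i};\ \tfrac{s'}{\sqrt{t(1+\tau)}}\,e_i\Big).$$
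Let $\cG_\be$ be the event that all of the following hold:
\begin{enumerate}
\item $\|f\|\le K$ and $\|P_\be X_xV\|\le2\sqrt{1-t}$;
\item each of $\big||F(x)|^2-(1-t)\big|$, $|\lambda(x)/\sqrt\mu-s|$ and $\|V^TX_xV-s'I\|$ is at most $N^{-1/3}$;
\item $\|(X_\be-z)^{-1}\|\le L_\delta$ whenever $\operatorname{Re}z\ge s$;
\item both $|\det(X_\be-s)|$ and $|\det(X_\be-s')|$ are at least $e^{N\phi_\tau(s_0)}$.
\end{enumerate}
The random variable we study is
$$\cZ=\int Z_xY_\be\mathbf 1_{\cG_\be}\,d\be.$$
{\sc Theorem} \ref{lower} will be deduced from two lemmas.

\begin{lemma}\label{lem:first}
For a suitable constant $K$, we have $\E\cZ\to1$. Moreover, for large $N$, every $x$ and every realization of $f$,
\begin{equation}\label{eq:Ybound}
\int Y_\be\mathbf 1_{\cG_\be}\,dV\le e^{C\delta N}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:second}
If $\delta$ is small enough, then $\E\cZ^2\le C_{\delta,t}$ for every $t\in(1-\delta^2,1)$ and all large $N$.
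\end{lemma}

\begin{proof}[Proof of Theorem \ref{lower}]
By the Paley--Zygmund inequality, $\Pa(\cZ\ge1/2)$ is bounded below. We work on this event, and call $x$ good if $\cG_\be$ holds for some $V$. At a good point, $\mu^{-1/2}J(x)$ is within $3\sqrt{1-t}$ of a block matrix
$$\begin{pmatrix}\delta I_m&*\\0&X_\be-s\end{pmatrix},\qquad\|*\|\le K.$$
This matrix has index $m$, and it is hyperbolic with a constant that depends on $\delta$ but not on $t$. So for $t$ close to $1$, the matrix $J(x)$ is $L$-hyperbolic with $L=L(\delta)$, has index $m$, and satisfies
$$|\det J(x)|\ge\mu^{N/2}e^{N(\phi_\tau(s_0)-\delta)}.$$

Apply {\sc Lemma} \ref{lem:ift} with $\varrho^2=1-t+N^{-1/3}$, taking $t$ closer to $1$ if necessary. Part (a) assigns to each good point a $2L$-hyperbolic equilibrium of index $m$ with $\lambda\ge(s_0+\delta/2)\sqrt\mu$. Let $\cN$ be the number of equilibria obtained in this way. By part (b), the good points have total measure at most
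$$\cN\,(1-t)^{N/2}\mu^{-N/2}e^{-N(\phi_\tau(s_0)-2\delta)}.$$
At a good point, (2) gives
$$Z_x\le(1-t)^{-N/2}\exp\Big[N\Big(\frac{\mu s_0^2}{2\alpha}-\frac12+C\delta\Big)\Big].$$
Together with \eqref{eq:Ybound} and $\mu/\alpha=1/(b^2+\tau)$, these bounds yield
$$\tfrac12\le\cZ\le\cN e^{-N(\Theta(s_0)-C\delta)}.$$

It remains to improve the probability. By {\sc Lemma} \ref{lem:ift}(a), the $\cN$ equilibria are separated by a distance independent of $N$. Apply the same lemma to any field $\tilde f$ with $\|\tilde f-f\|\le\eps'$, where $\eps'>0$ is small and independent of $N$. It shows that $\tilde f$ has $\cN$ distinct equilibria of index $m$ with $\lambda>s_0\sqrt\mu$. By Gaussian isoperimetry and {\sc Lemma} \ref{lem:series}, with overwhelming probability the field lies within $\eps'$ of a realization with $\cZ\ge1/2$. Taking $C\delta<\eps$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:first}]
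Under the probability measure $Z_xY_\be\,d\Pa$, each $v_{\be,i}$ is Gaussian, with mean $\sqrt t$ times its target and covariance $(1-t)I/N$. Everything independent of these vectors keeps its law. This includes $X_\be$ and the off-diagonal entries of $V^TX_xV$. Thus (1) and (2) hold with probability tending to one, by the remark after {\sc Lemma} \ref{lem:series}. So do (3) and (4), by (E1). Hence $\E\cZ\to1$.

For \eqref{eq:Ybound}, we may assume that $m\ge1$, so that $s_0=1+\tau$, and that $\cG_\be$ holds for some $V$. Let
$$H=\frac t{1-t}(X_x-s')^T(X_x-s').$$
Its norm is bounded independently of $N$. On $\cG_\be$, condition (2) gives
$$Y_\be\le(1-t)^{-mN/2}\exp\Big(\frac{Nms'^2}{2t(1+\tau)}-\frac N2\Tr V^THV+o(N)\Big).$$
Let $W$ be an $(N-1)\times m$ matrix with independent $N(0,1/N)$ entries. Then $W=V(W^TW)^{1/2}$, where $V$ is uniform and independent of $W^TW$, and $W^TW\to I$ in probability. Therefore
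$$\det(H+\delta)^{-m/2}=\E\,e^{-\frac N2\Tr W^T(H+\delta-1)W}\ge e^{Nm(1-\delta)/2-o(N)}\int e^{-\frac N2\Tr V^THV}dV.$$
Interlacing of singular values and (4) give
$$\det(H+\delta)\ge\delta^m\Big(\frac t{1-t}\Big)^{N-1-m}e^{2N\phi_\tau(s_0)}.$$
So the integral in \eqref{eq:Ybound} is at most $\exp\big[Nm\big(\frac{s_0^2}{2(1+\tau)}-\frac12-\phi_\tau(s_0)+C\delta\big)\big]$. The first three terms cancel by \eqref{eq:phi}.
\end{proof}

\section{Proof of Lemma \ref{lem:second}}

By {\sc Lemma} \ref{lem:psi}, $s/\sqrt t$ is admissible for small $\delta$. Taking $t_0=1$ and $t_k=t$ for $k\ge1$ in \eqref{eq:twopoint}, and using \eqref{eq:mehler}, we get
\begin{equation}\label{eq:ZZ}
\E[Z_xZ_y]\,\pi_N(dr)\le C_t\sqrt N\,e^{-cNr^2}dr.
\end{equation}
This settles the case $m=0$. Now let $m\ge1$ and $s_0=1+\tau$. For frames $\be,\be'$ with base points $x,y$, let $R_{ij}=e_i\cdot e_j'$, so that $r=R_{00}$. Let $|R|$ be the Frobenius norm. We divide the pairs of frames into three regions.

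The first region is $|R|\le\eps_0$, for a small constant $\eps_0$. Here we drop the indicators and use \eqref{eq:mehler}, with $\cE$ the cross covariance of $(v_{\be,i})_i$ and $(v_{\be',j})_j$. In the minimum \eqref{eq:ratio}, let $u_i$ be the $i$th target plus a vector $w_i\in\be^\perp$. Then
$$\sum_iu_i\cdot v_{\be,i}=z_0\cdot f(x)+\mu^{-1/2}\sum_{i\ge1}z_i\cdot Df(x)e_i,\qquad z_i=\kappa_ie_i+w_i,$$
where $\kappa_0=\kappa+O(\delta)$ and $\kappa_i=1+O(\delta)$ for $i\ge1$. For bounded coefficients $\beta_{ij}$, we choose
$$w_i=-\sum_j\beta_{ij}R_{ij}P_\be e_j',\qquad w_j'=-\sum_i\beta_{ij}R_{ij}P_{\be'}e_i.$$
The contribution of $f_k$ to $u\cdot\cE u'$ is homogeneous of degree $k+1$ in the inner products between primed and unprimed vectors. Each of these is $O(|R|)$, so the degrees $k\ge2$ contribute $O(|R|^3)$ in total.

For the linear part, put $\theta_0=1$ and $\theta_i=\mu^{-1/2}$ for $i\ge1$. For each pair $(i,j)$ abbreviate $p=t\theta_i\theta_ja_1$, $q=t\theta_i\theta_j\eta_1$ and $\beta=\beta_{ij}$. Then $|q|\le p\le a_1<1$. Up to errors $O(|R|^3)$,
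$$z_i\cdot e_j'=(\kappa_i-\beta)R_{ij},\qquad e_i\cdot z_j'=(\kappa_j-\beta)R_{ij},\qquad z_i\cdot z_j'=\big(\kappa_i\kappa_j-\beta(\kappa_i+\kappa_j)\big)R_{ij}.$$
It follows that
$$\cM(t\cE)\le\sum_{i,j}\Big[(p+q)\big(\kappa_i\kappa_j-\beta(\kappa_i+\kappa_j)\big)+(1+q)\beta^2\Big]R_{ij}^2+O(|R|^3).$$
For the best $\beta$, the square bracket is at most $\kappa_i\kappa_j(p+q)(1-p)/(1+q)$, because $(\kappa_i+\kappa_j)^2\ge4\kappa_i\kappa_j$.

By invariance under the orthogonal maps fixing both frames, $t\cE$ splits into two blocks. One has bounded dimension and norm at most $t$. The other is the identity of $(\be,\be')^\perp$ tensored with a matrix whose entries are $pR_{ij}+O(|R|^2)$. Hence
$$\det(I-t^2\cE\cE^T)^{-1/2}\le C_t\exp\Big(\frac N2\sum_{i,j}p^2R_{ij}^2+O(N|R|^3)\Big).$$
The density of $R$ is proportional to $\det(I-R^TR)^{(N-2m-3)/2}$, and is at most $CN^{(m+1)^2/2}e^{-N|R|^2/2}$. Since $\kappa<1$, the total coefficient of $NR_{ij}^2$ in the exponent is at most
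$$\frac{p^2-1}2+\frac{(p+q)(1-p)}{1+q}+C\delta=-\frac{(1-p)^2(1-q)}{2(1+q)}+C\delta\le-c.$$
So there is $\eps_0>0$, independent of $\delta$ and $t$, for which the first region contributes at most $C_t$.

The second region is $|R|>\eps_0$ and $|r|\le\eps_1$, for a smaller constant $\eps_1$. Let $\mathcal B$ be the event that $\cG_\be\cap\cG_{\be'}$ holds for some frames based at $x$ and $y$ with $|R|>\eps_0$. Let $\mathbb Q$ be the probability measure proportional to $Z_xZ_y\,d\Pa$. We claim that
\begin{equation}\label{eq:QB}
\mathbb Q(\mathcal B)\le e^{-cN}.
\end{equation}

Let $\cT=\{x,y\}^\perp$ and $\hat y=P_xy/|P_xy|$. Let $X,X'$ be the compressions of $X_x,X_y$ to $\cT$. Let $g$ be the projection of $X_x\hat y$ onto $\cT$, and define $g'$ symmetrically. By {\sc Section} 2, $(X,X')$ is independent of $(f(x),f(y),g,g')$ under $\Pa$. This independence and the law of $(X,X')$ persist under $\mathbb Q$. By \eqref{eq:covD}, the pair $(X,X')$ is as in {\sc Lemma} \ref{lem:deloc}, with $p=\xi'(r)/\mu$ and $q=\eta(r)/\mu$. At $r=0$ we have $p=a_1/\mu<1$.

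Under $\mathbb Q$, the vectors $g$ and $g'$ are centered isotropic Gaussians. Their variance lies between the variance given $(f(x),f(y))$ and the unconditional one. So they are $\varsigma$ times standard vectors, where for small $|r|$
$$1\ge\varsigma^2\ge1-\frac{(1-r^2)\xi'(r)^2}{\mu(1-\xi(r)^2)}\ge c.$$

On $\cG_\be$ we have $|(X_x-1-\tau)e_i|\le C\delta$ for $i\ge1$. Write $e_i=v+\beta\hat y$ with $v\in\cT$, and project onto $\cT$. This gives $|(X-1-\tau)v+\beta g|\le C\delta$, and likewise for $\be'$. Given $\eps>0$, take $\eps_1$ and $\delta$ small enough for {\sc Lemma} \ref{lem:deloc} to apply. Outside an event of probability $e^{-cN}$, it forces $|R|\le C(\eps+\eps_1)$ for all such frames. Choosing $C(\eps+\eps_1)<\eps_0$ proves \eqref{eq:QB}, with $c$ and $\eps_1$ independent of $\delta$ and $t$. By \eqref{eq:Ybound}, \eqref{eq:ZZ} and \eqref{eq:QB}, the second region contributes at most $C_te^{(2C\delta-c)N}$.

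The third region is $|r|>\eps_1$. By \eqref{eq:Ybound} and \eqref{eq:ZZ}, it contributes at most $C_t\sqrt Ne^{(2C\delta-c\eps_1^2)N}$. For small $\delta$ the last two contributions tend to zero. \qed

\section{Proof of the main results}

Let $C_N=\operatorname{vol}(S^{N-1})(N/2\pi)^{(N-1)/2}=e^{N/2+o(N)}$. For a nonnegative rotation invariant weight $W(x,f)$, the Kac--Rice formula \cite[Chapter 6]{AW} reads
\begin{equation}\label{eq:KR}
\E\sum_{x:F(x)=0}W(x,f)=C_N\,\E\big[\,|\det J(x)|\,W(x,f)\ \big|\ F(x)=0\,\big].
\end{equation}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{lagmult}]
The lower bounds are given by {\sc Theorem} \ref{lower}. In both theorems $\Sigma>0$, so $\tau>b$ and $\kappa<1$ by {\sc Lemma} \ref{lem:psi}.

Let $\mathcal A=\{|f_0|\ge(1-\eps)\sqrt{a_0}\}$. This event has overwhelming probability, and it is trivial if $a_0=0$. Let $i_m$ be the indicator of index $m$. Since $X_x$ is independent of $(f(x),f_0)$, \eqref{eq:KR} gives, for $s_0\ge-\infty$,
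$$\E[\cN_m(s_0)\mathbf 1_{\mathcal A}]\le e^{\frac N2(1+\log\mu)+o(N)}\int_{s_0}^\infty e^{-\frac{N\mu s^2}{2\alpha}}\,\E\big[|\det(X-s)|\,i_m(X-s)\big]\,\Pa\big(\mathcal A\mid f(x)=s\sqrt\mu\,x\big)\,ds.$$
By (E2), (E3) and the Cauchy--Schwarz inequality, the range $s\le1+\tau-\eps$ contributes at most $e^{-cN^2}$. On the remaining range, (E3) bounds the integrand, together with the prefactor, by
$$e^{N\Theta(s)+o(N)}\,\Pa\big(\mathcal A\mid f(x)=s\sqrt\mu\,x\big).$$
Since $\Theta$ is decreasing there, Markov's inequality proves the upper bounds when $a_0=0$.

Now let $a_0>0$. The point is that the first moment is carried by samples whose field is too short. Put $y=\mu s^2/\alpha^2$, so that $s=1+\tau$ corresponds to $y=\kappa^2$. Given $f(x)=s\sqrt\mu\,x$, the vector $f_0/\sqrt{a_0}$ is Gaussian, with mean $\sqrt{a_0y}\,x$ and covariance
$$\frac1N\Big[(1-a_0)P_x+\Big(1-\frac{a_0}\alpha\Big)xx^T\Big]\preceq\frac IN.$$
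Its expected norm is at most $1-\frac12a_0(1-y)+O(1/N)$. By Gaussian concentration, the conditional probability of $\mathcal A$ is at most $\exp\big[-N\big(\frac18a_0^2(1-y)_+^2-C\eps\big)\big]$. Moreover, the upper bound for $\phi_\tau$ in \eqref{eq:phi} gives
$$\Theta(s)-\tfrac18a_0^2(1-y)_+^2\le\log\frac1b-\frac{(1-b^2)(b^2+\tau)}{2b^2(1+\tau)}\,y-\tfrac18a_0^2(1-y)_+^2.$$
For $y\ge\kappa^2\ge b^2$, the derivative of the right side is at most $-\frac12(1-b^2)+\frac14(1-b^2)<0$. Its value at $y=\kappa^2$ is $\Sigma-\frac18a_0^2(1-\kappa^2)^2$. Since $\eps$ is arbitrary, Markov's inequality proves (ii).
\end{proof}

Equilibria of diverging index are not uniformly hyperbolic, so {\sc Theorem} \ref{divind} needs another way of improving the probability. We condition on the linear part of the field, in the manner of the small subgraph conditioning of Robinson and Wormald~\cite{RW}.

\begin{proof}[Proof of Theorem \ref{divind}]
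In both cases $s_\gamma$ is admissible and $\Theta(s_\gamma)>0$. Fix $\eps<\Theta(s_\gamma)/3$, and fix $t<1$ close enough to $1$ that $s_\gamma/\sqrt t$ is admissible. For a sequence $s_N\to s_\gamma$ to be chosen, define
$$\mathcal L=\frac1{C_N}\sum_{x:F(x)=0}\frac{M_t\big(\lambda(x)/\sqrt\alpha;\ s_N\sqrt{\mu/(t\alpha)}\big)}{|\det J(x)|}.$$
By \eqref{eq:KR}, $\E\mathcal L=1$. Under the weight $M_t$ we have $\lambda/\sqrt\mu=s_N+\zeta_N$, where $\zeta_N$ is a centered Gaussian whose variance is $O(1/N)$ and does not depend on $s_N$. By the $L^1_{loc}$ statement in (E1) and Fubini's theorem, we can choose $s_N$ so that $\frac1N\log|\det(X-s_N-\zeta_N)|\to\phi_\tau(s_\gamma)$ in probability.

Let $\mathcal L'$ be the part of $\mathcal L$ that comes from equilibria such that $\|f\|\le K$, the index is within $\eps N$ of $\gamma N$, and $|\det J|\ge\mu^{N/2}e^{N(\phi_\tau(s_\gamma)-\eps)}$. By \eqref{eq:KR} and (E1), $\E[\mathcal L-\mathcal L']\to0$. For $t$ close to $1$, every term of $\mathcal L'$ is at most $e^{-N(\Theta(s_\gamma)-2\eps)}$. It therefore suffices to prove that $\Pa(\mathcal L'\ge e^{-\eps N})\to1$. We compare $\mathcal L'$ with $\mathcal L_1=\E[\mathcal L\mid f_1]$.

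The first step is to show that
\begin{equation}\label{eq:LL}
\E\mathcal L'^2\le\E\mathcal L_1^2+o(1).
\end{equation}
At the equilibria counted in $\mathcal L'$, the least singular value of $J$ is at least $e^{-CN}$. By Taylor's formula they are $e^{-CN}$-separated, with a larger $C$. So if $C'$ is large, each of them has at most two partners $y$ with $1-|x\cdot y|\le e^{-C'N}$. As each term is exponentially small, these pairs contribute $o(1)$.

For the other pairs, the determinants cancel in the two-point Kac--Rice formula. What remains is at most the integral of $\cK(\cE)\,\pi_N(dr)$ from {\sc Section} 4, with $s=s_N/\sqrt t$, $t_0=t$, and $t_k=1$ for $k\ge1$. Taking a Schur complement with respect to the two tangential coordinates in the plane of $x$ and $y$ gives
$$\Delta\ge(1-t)^2(1-\chi^2),\qquad\chi=r\xi(r)-(1-r^2)\eta(r).$$
By {\sc Lemma} \ref{lem:series}, degree $k$ contributes at most $a_k|r|^{k-1}\max\{1,k(1-r^2)\}$ to $|\chi|$. We have $k|r|^{k-1}(1-r^2)\le1-r^{2k}$, so for $k\ge2$ the left side stays away from $1$. Since $a_k>0$ for some $k\ge2$, we get $\Delta\ge c(1-r^2)$. By \eqref{eq:twopoint}, the range $N^{-2/5}\le|r|\le1-e^{-C'N}$ therefore contributes $o(1)$.

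The Kac--Rice formula given $f_1$ shows that $\E\mathcal L_1^2=\int\cK(\cE^{(1)})\,d\pi_N$, where $\cE^{(1)}$ is defined like $\cE$ but with $t_k=0$ for $k\ge2$. This integral is bounded by \eqref{eq:twopoint}. For the targets $\sa,\sa'$, degree $k$ contributes $O(|r|^{k+1})$ to $\sa\cdot\cE\sa'$. It contributes $O(|r|^k)$ to $\hat\xi$, $\cE\sa'$ and $\cE^T\sa$, and $O(|r|^{k-1})$ to $\cE$. Hence \eqref{eq:ratio} gives
$$\log\cK(\cE)-\log\cK(\cE^{(1)})=O(N|r|^3+|r|)$$
near $r=0$. This is $o(1)$ for $|r|\le N^{-2/5}$, which proves \eqref{eq:LL}.

The second step is to control $\mathcal L_1$. Let $\bar v_x$ be the part of $B_xv_x$ that comes from $f_1$, and let $\Gamma_x/N$ be its covariance. Then $\|\Gamma_x\|\le\max(a_1,t)<1$. Write $\varphi_\Gamma$ for the density of $N(0,\Gamma/N)$, and $\sa_x$ for the target at $x$. For $\rho\le1$ close to $1$, define
$$g_\rho=\int\frac{\varphi_{I-\rho^{-2}\Gamma_x}(\sa_x-\rho^{-1}\bar v_x)}{\varphi_I(\sa_x)}\,dx.$$
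Then $\E g_\rho=1$ and $\mathcal L_1=g_1=\mathsf T_\rho g_\rho$, where $\mathsf T_\rho$ is the Ornstein--Uhlenbeck operator with correlation $\rho$. Moreover $\E g_\rho^2=\int\cK(\rho^{-2}\cE^{(1)})\,d\pi_N$. Since $\|\cE^{(1)}\|$ stays away from $1$, the orders of magnitude listed above give, for all $r$,
$$\log\cK(\rho^{-2}\cE^{(1)})\le\log\cK(\cE^{(1)})+C(1-\rho)(Nr^2+1).$$
So \eqref{eq:twopoint} gives $\E g_\rho^2\le C$ for some fixed $\rho<1$.

By hypercontractivity, $\mathcal L_1$ is bounded in $L^{1+\rho^{-2}}$, so $\mathcal L_1^2$ is uniformly integrable. Borell's reverse inequality~\cite{Bo} states that $\|\mathsf T_\rho g\|_q\ge\|g\|_p$ for $g\ge0$, whenever $q<p<1$ and $\rho^2\le\frac{1-p}{1-q}$. We take $p=(1-\rho^2)/2$, which allows $q<0$. The Paley--Zygmund inequality bounds $\|g_\rho\|_p$ from below. Hence $\E\mathcal L_1^{-|q|}\le C$.

Finally, \eqref{eq:LL} and $\E[\mathcal L-\mathcal L']\to0$ give, for each fixed $M$,
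$$\E(\mathcal L'-\mathcal L_1\wedge M)^2\le\E(\mathcal L_1-\mathcal L_1\wedge M)^2+o(1).$$
By uniform integrability, $\mathcal L'-\mathcal L_1\to0$ in probability. The negative moment of $\mathcal L_1$ then gives $\Pa(\mathcal L'\ge e^{-\eps N})\to1$, as required.

The statement about $\cN_{tot}$ follows from the case $\gamma=1/2$, Markov's inequality, and the limit $\frac1N\log\E\cN_{tot}\to\log\frac1b$ from \cite{Fy,AB}.
\end{proof}

\end{document}
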